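\documentclass[12pt]{amsart}
\usepackage{amssymb, mathpazo, fullpage, enumerate}
\numberwithin{equation}{section}

\newcommand{\quot}{/\!\!/}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\tM}{\mathrm M}
\newcommand{\SL}{\mathrm{SL}}
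\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}{\mathsf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Equivariant degenerations of modules and factorial varieties]{Equivariant degenerations of arbitrary modules and of factorial $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex connected reductive group with maximal unipotent subgroup $U$. The moduli scheme $\tM_Y$ of V.~Alexeev and M.~Brion parametrizes the affine $G$-varieties whose quotient by $U$ is a given variety $Y$. We prove that $\tM_Y$ is an affine space, with explicit coordinates, whenever $Y=X\quot U$ for a factorial affine $G$-variety $X$ without nonconstant invariants. If $X$ has nonconstant invariants, the same description holds for the moduli functor. In particular, $X$ can be any finite-dimensional $G$-module. Earlier results of this kind require $X$ to be spherical.
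\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X$ be an affine variety with an action of a complex connected reductive group $G$. The algebra $\CC[X]^U$ of highest weight vectors determines $\CC[X]$ as a $G$-module, but it records only the leading part of the multiplication. In how many ways can this leading part be completed? Alexeev and Brion \cite{AB} showed that, when multiplicities are finite, the completions form an affine scheme $\tM_Y$ of finite type, where $Y=X\quot U=\Spec\CC[X]^U$.

These schemes have been studied in depth for spherical $X$. Then $Y$ is the toric variety of the weight monoid $\Gamma$ of $X$, and one writes $\tM_\Gamma$ for $\tM_Y$. Following the examples of S.~Jansou \cite{Ja} and of P.~Bravi and S.~Cupit-Foutou \cite{BC}, S.~Papadakis and B.~Van Steirteghem proved that $\tM_\Gamma$ is an affine space if $X$ is a spherical module, first in type $\ty A$ \cite{PVS1} and then in all types \cite{PVS2}. The tangent space of $\tM_\Gamma$ at its most degenerate point was determined in \cite{BVS} for free $\Gamma$, and in \cite{ACF1} for all spherical $X$. The result closest to ours is due to R.~Avdeev and Cupit-Foutou \cite{ACF2}: $\tM_\Gamma$ is an affine space if $X$ is spherical and factorial. As they note, irreducibility in this case was also announced by G.~Pezzini.

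In this paper we remove the hypothesis that $X$ is spherical. The proofs just mentioned compare the tangent space with a dense torus orbit in $\tM_\Gamma$, and they rest on classifications of spherical modules or varieties. Without sphericality the torus need not have a dense orbit (Example~\ref{ex}), and no such classification is available. We therefore construct the points of $\tM_Y$ by deformation theory. The idea of proving smoothness through Lie algebra cohomology goes back, in the spherical case, to Cupit-Foutou \cite{Cu}, whose computations we do not use. Our one input from the spherical theory is the description of $\tM_\Gamma$ for $G$-saturated $\Gamma$ (Theorem~\ref{thm:acf}).

\subsection{Notation and preliminaries}\label{subsec:not}
Varieties are irreducible and defined over $\CC$. An affine variety $X$ is \emph{factorial} if $\CC[X]$ is a unique factorization domain. We fix a Borel subgroup $B=TU$ of $G$, and write $\Lambda^+$ for the dominant weights, $\Pi$ for the simple roots and $\Tad$ for $T/Z(G)$. Root vectors satisfy $[e_\delta,e_{-\delta}]=\delta^\vee$. The \emph{support} $\supp\gamma$ of $\gamma\in\NN\Pi$ is the set of simple roots that occur in it. For a connected Dynkin diagram we use Bourbaki's notation $\alpha_i,\eps_i$.

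Let $S=\bigoplus_{\lambda\in\Lambda^+}S_\lambda$ be a finitely generated graded domain, $Y=\Spec S$, and $V(S)=\bigoplus S_\lambda\otimes V(\lambda)$, so that $V(S)^U=S$. For a $\CC$-algebra $A$, let $\tM_Y(A)$ be the set of commutative $G$-equivariant $A$-algebra structures on $A\otimes V(S)$ that extend the one on $A\otimes S$. We call them \emph{laws}. A law decomposes as $m=\sum_{\gamma\in\NN\Pi}m_\gamma$, where the part $m_\gamma$ of \emph{degree} $\gamma$ sends the isotypical components of types $\lambda$ and $\mu$ to that of type $\lambda+\mu-\gamma$. The part $m_0$ is the same for all laws, and it is itself a law. For $\gamma\ne0$, let $\TT_\gamma$ be the space of maps $m_\gamma$ of degree $\gamma$ such that $m_0+\epsilon m_\gamma$ is a law over the dual numbers $\CC[\epsilon]$.

If $S_0=\CC$, this functor is represented by the scheme $\tM_Y$, and $\Tad$ acts on $m_\gamma$ with weight $-\gamma$ \cite[Theorems 1.12 and 2.7, Propositions 2.10 and 2.11]{AB}. The \emph{root monoid} $\Sigma_X$ of an affine $G$-variety $X$ is generated by the degrees that occur in the law of $\CC[X]$.

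Let $\Delta$ be the group generated by the weights of $S$, and let $J$ be the set of simple roots orthogonal to $\Delta$. For $f\in S_\lambda$ and $\alpha\in\Pi$ put $\deg_\alpha f=\<\lambda,\alpha^\vee\>$. Let $S^\alpha\subseteq S$ be the part of $\alpha$-degree $0$.

Now let $S=\CC[X]^U$ with $X$ factorial; then $S$ is factorial too. Put
\[\Pi_i=\{\alpha\in\Pi:\ \dim S-\dim S^\alpha=i\}.\]
By Lemma~\ref{lem:rankone}, $\Pi\setminus J=\Pi_1\cup\Pi_2$, and the following definitions make sense.
\begin{itemize}
\item[-] If $\alpha\in\Pi_1$, then $S=S^\alpha[g_\alpha]$ for a homogeneous prime $g_\alpha$. Let $g$ be the product of the $g_\alpha$.
\item[-] If $\beta\in\Pi_2$, let $\varphi_\beta\in S$ be the greatest common divisor of the first transvectants
\begin{equation}\label{eq:pi}
\pi_\beta(f,h)=(\deg_\beta f)\,f\,e_{-\beta}h-(\deg_\beta h)\,h\,e_{-\beta}f
\end{equation}
of homogeneous elements $f,h\in S$. Let $\chi_\beta$ be the weight of $\varphi_\beta$.
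\end{itemize}
Let $\Phi$ be the explicit finite set of spherical roots attached to $\Delta$ in Definition~\ref{def:Phi}. We put
\[E_\beta=S_{\chi_\beta}\quad(\beta\in\Pi_2),\qquad E_\sigma=S[1/g]_{-\sigma}\quad(\sigma\in\Phi),\]
\[\Psi=\{\sigma\in\Pi_2\cup\Phi:\ E_\sigma\ne0\},\qquad E=\bigoplus_{\sigma\in\Psi}E_\sigma .\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X$ be a factorial affine $G$-variety and $Y=X\quot U$. Then
\begin{enumerate}[(a)]
\item $\Psi$ is linearly independent, and there are bijections $\tM_Y(A)\simeq A\otimes E$, natural in the $\CC$-algebra $A$;
\item if $\CC[X]^G=\CC$, the scheme $\tM_Y$ is $\Tad$-equivariantly isomorphic to $E$, where $\Tad$ acts on $E_\sigma$ with weight $-\sigma$. In particular, $\tM_Y$ is an affine space.
\end{enumerate}
\end{theorem}

The next statement is the main theorem of \cite{PVS1} without the assumptions on the type of the group and the sphericality of the module.

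\begin{cor}\label{cor:modules}
Let $W$ be a finite-dimensional $G$-module, or any smooth factorial affine $G$-variety, with $\CC[W]^G=\CC$. Put $Y=W\quot U$. Then $\Sigma_W=\NN\Psi$, and $\tM_Y$ is a $\Tad$-module with weight monoid $\Sigma_W$. Its dimension is $\dim\Aut^T(Y)-\dim\Aut^G(W)$.
\end{cor}

\begin{example}\label{ex}
Let $G=\mathrm{SO}(5)\times\CC^\times$ act on $W=\CC^5\oplus\CC^5$, with $\CC^\times$ acting by scalars. Then $S$ is a polynomial ring in two linear forms $x_1,x_2$, a $2\times2$ minor $p$, and the scalar products $q_{11},q_{12},q_{22}$. We have $\Pi_2=\{\alpha_1\}$, $g=\varphi_{\alpha_1}=p$ and $\Psi=\{\alpha_1,2\alpha_2\}$. The space $E_{\alpha_1}$ is spanned by $p$, and $E_{2\alpha_2}$ by the nine elements $x_ix_jq_{kl}/p^2$. So $\tM_Y\simeq\AA^{10}$, while $\dim\Tad=2$. This agrees with $\Aut^T(Y)=\GL(2)\times\CC^\times\times\GL(3)$ and $\Aut^G(W)=\GL(2)$.
\end{example}

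\begin{remark}
It is not enough to assume that $Y$ is factorial: in an example of D.~Luna, $Y=\AA^2$ and $\tM_Y$ is reducible (see \cite[Section 1]{BVS}). We make no claim about smooth varieties that are not factorial.
\end{remark}

Theorem~\ref{thm:main} follows from a bound on the tangent space together with an existence statement.

\begin{theorem}\label{thm:exist}
Let $X$ be a factorial affine $G$-variety and $Y=X\quot U$.
\begin{enumerate}[(a)]
\item The set $\Psi$ is linearly independent, $\TT_\gamma=0$ for $\gamma\notin\Psi$, and there are injective linear maps $\TT_\sigma\to E_\sigma$ for $\sigma\in\Psi$.
\item For every $(v_\sigma)\in E$ there is a law $m\in\tM_Y(\CC)$ such that, for each $\sigma\in\Psi$, the part $m_\sigma$ lies in $\TT_\sigma$ and maps to $v_\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Formal proof of Theorem~\ref{thm:main}}\label{subsec:formal}
We first use only Theorem~\ref{thm:exist}(a). Let $m\in\tM_Y(A)$. The associativity condition in degree $\gamma$ is linear in $m_\gamma$, apart from terms involving $m_{\gamma'}$ and $m_{\gamma''}$ with $\gamma'+\gamma''=\gamma$ and $\gamma',\gamma''\neq0$. When these terms vanish, $m_\gamma\in A\otimes\TT_\gamma$ by Proposition~\ref{prop:tomodel}(c). Considering a minimal degree of $m$ outside $\NN\Psi$, we find that
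\begin{equation}\label{eq:degrees}
\text{the degrees of every law lie in }\NN\Psi.
\end{equation}
Hence $m_\sigma\in A\otimes\TT_\sigma$ for $\sigma\in\Psi$, and $m\mapsto(m_\sigma)$ defines a natural map $\tM_Y(A)\to A\otimes E$. It is injective, because in a minimal degree $\gamma$ in which two laws differ, their difference lies in $A\otimes\TT_\gamma$.

By naturality, it suffices to prove surjectivity when $A$ is a polynomial ring in finitely many variables. The variety $X\times\Spec A$ is then factorial. It has the same $\Delta,\Pi_i,g,\varphi_\beta$ as $X$, so its space $E$ is $A\otimes E$. Its laws are $A$-bilinear, since $A$ consists of invariants. The maps of Theorem~\ref{thm:exist}(a) for $X\times\Spec A$ are, by their construction, the $A$-linear extensions of those for $X$. So Theorem~\ref{thm:exist}(b) for $X\times\Spec A$ gives surjectivity. This proves (a), and (b) follows.

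In the situation of Corollary~\ref{cor:modules}, the orbit $\Aut^T(Y)/\Aut^G(W)$ of $W$ is open in $\tM_Y$ because $W$ is smooth \cite[Proposition 2.8 and Corollary 2.9]{AB}. This gives the dimension. It also shows that the orbit contains a law with $m_\sigma\neq0$ for all $\sigma\in\Psi$, so $\Sigma_W=\NN\Psi$ by \eqref{eq:degrees}. \qed

\subsection{Structure of the paper}
Section~\ref{sec:lit} states the known results we need. Section~\ref{sec:models} translates laws into solutions of a Maurer--Cartan equation with coefficients on $Y$. Section~\ref{sec:coh} restricts the degrees in which this equation can be obstructed. Factoriality enters in Section~\ref{sec:rankone}, through the subgroups of semisimple rank one. Section~\ref{sec:proof} proves Theorem~\ref{thm:exist}.

\section{From the literature}\label{sec:lit}

\subsection{$G$-saturated monoids}
For $\gamma\in\NN\Pi$ put $\Pi(\gamma)=\supp\gamma\setminus J$.

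\begin{defn}\label{def:Phi}
Let $\Phi=\Phi(\Delta)$ be the set of those $\sigma\in\Delta$ that match a row of the following table.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\hline
support & $\sigma$ & $\Pi(\sigma)$ & condition\\
\hline
$\ty A_1$ & $2\alpha$ & $\{\alpha\}$ & $\alpha^\vee$ is even on $\Delta$\\
$\ty A_1\times\ty A_1$ & $\alpha+\alpha'$ & $\{\alpha,\alpha'\}$ & $\alpha^\vee=\alpha'^\vee$ on $\Delta$\\
$\ty A_n$, $\ty B_n$ $(n\ge2)$, $\ty G_2$ & $\alpha_1+\dots+\alpha_n$ & $\{\alpha_1,\alpha_n\}$ & \\
$\ty B_n$ $(n\ge2)$ & $2(\alpha_1+\dots+\alpha_n)$ & $\{\alpha_1\}$ & \\
$\ty B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\{\alpha_3\}$ & \\
$\ty C_n$ $(n\ge3)$ & $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ & $\{\alpha_2\}$, $\{\alpha_1,\alpha_2\}$ & \\
$\ty D_n$ $(n\ge3)$ & $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ & $\{\alpha_1\}$ & \\
$\ty F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\{\alpha_4\}$ & \\
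$\ty G_2$ & $4\alpha_1+2\alpha_2$ & $\{\alpha_1\}$ & \\
\hline
\end{tabular}
\end{center}
We call $\sigma\in\Phi$ \emph{solitary} if $\Pi(\sigma)$ has one element.
\end{defn}

Call a subset of $\NN\Pi\setminus\{0\}$ \emph{obtuse} if any two distinct elements have nonpositive scalar product, for a form invariant under the Weyl group. An obtuse set is linearly independent.

\begin{theorem}[Avdeev and Cupit-Foutou]\label{thm:acf}
Let $\Gamma=\Delta\cap\Lambda^+$. Then $\tM_\Gamma$ is the multiplicity-free $\Tad$-module with weight set $-\Phi$. The set $\Phi$ is obtuse.
\end{theorem}

That $\tM_\Gamma$ is an affine space is proved in \cite[Section 7]{ACF2}, using the classification of spherical varieties; the case of free $\Gamma$ is in \cite{BC}. For the list of weights see also \cite[Section 2]{BVS} and \cite[Section 1]{PeVS}. Obtuseness holds because $\Phi$ is the basis of the root monoid of a general point of $\tM_\Gamma$, and hence the basis of a root system \cite[Theorem 1.3]{Kn96}.

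\subsection{Kostant's theorem}\label{subsec:kostant}
Let $\fu^-$ be the sum of the negative root spaces. For a finite-dimensional module $M$ of the opposite Borel subgroup, let $h^i(M)_\gamma$ be the weight space of weight $\gamma$ in $H^i(\fu^-,M)$. By \cite{Ko}, $h^i(\CC)$ is multiplicity-free. Its weights for $i=1$ are the simple roots. For $i=2$ they are the \emph{Serre weights}
\[(1-\<\alpha',\alpha^\vee\>)\alpha+\alpha'\qquad(\alpha\ne\alpha'\in\Pi).\]
Filtering $M$ shows that a weight of $h^i(M)$ is the sum of a weight of $h^i(\CC)$ and a weight of $M$.

Suppose that $M$ is a module for an opposite standard parabolic subgroup, with Levi subgroup $L$ and nilradical $\fn^-$. Let $\rho$ be half the sum of the positive roots. Kostant's theorem for $L$ and the Hochschild--Serre spectral sequence give the following. If $\gamma-\rho$ is singular for $L$, then $h^i(M)_\gamma=0$. Otherwise there is a unique $w$ in the Weyl group of $L$ such that $\gamma'=w(\gamma-\rho)+\rho$ is antidominant for $L$, and
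\begin{equation}\label{eq:kostant}
h^i(M)_\gamma\simeq h^{i-\ell(w)}(M)_{\gamma'}.
\end{equation}
If $\gamma$ is a character of $L$, then $h^i(M)_\gamma$ is the $\gamma$-eigenspace of $L$ in $H^i(\fn^-,M)$.

\section{Local models}\label{sec:models}

In this section and the next, $S$ need not be factorial.

\subsection{The Maurer--Cartan equation}
Let $P=LN\supseteq B$ be the parabolic subgroup whose Levi subgroup $L\supseteq T$ has simple roots $J$. Let $P^-=LN^-$ be the opposite one. Let $K$ be the localization of $S$ at all nonzero homogeneous elements, and let $O\subseteq K$ be a localization at some of them. The elements of $\Delta$ are characters of $L$, so $L$ acts on $O$. Its Lie algebra $\fl$ acts through $\fa=\Hom(\Delta,\CC)$, and $O\otimes\fa\to\Der O$ is injective. We thus view coroots as derivations.

Put $\widetilde O=\CC[N]\otimes O$, and let $\iota\colon\widetilde O\to O$ be evaluation at $1\in N$. As $\Spec\widetilde O$ is a $P$-stable open subset of $G\times_{P^-}\Spec O$, both $P$ and $\fg$ act on $\widetilde O$. We deform the action of $\fg$ and keep that of $P$. As in \cite{NR}, this is governed by the differential graded Lie algebra of relative cochains
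\[C^i(O)=\Hom_P\bigl(\wedge^i(\fg/\fp),\Der\widetilde O\bigr)\simeq\Hom_L\bigl(\wedge^i\fn^-,\cT\bigr),\qquad \cT=\Der O\oplus(O\otimes\fn).\]
The isomorphism is restriction to $\fn^-$ followed by composition with $\iota$. Under it, $d$ becomes the Chevalley--Eilenberg differential of the $\fn^-$-module $\cT$. Here $x\in\fn^-$ kills $\Der O$, and sends $u\otimes e\in O\otimes\fn$ to $u$ times the image of $[x,e]$ in $\fa\oplus\fn$.

A cochain $\theta\in C^1(O)$ is \emph{flat} if $d\theta+\frac12[\theta,\theta]=0$, that is, if adding it to the given action yields an action of $\fg$. Write $\theta(x)=(\partial_x,c(x))$ for $x\in\fn^-$. The new action is characterized by
\begin{equation}\label{eq:action}
\iota\circ x=\partial_x\circ\iota+\iota\circ c(x).
\end{equation}
Extend $\partial$ and $c$ to $O\otimes\fg$, linearly over $O$, by $(\partial_x,c(x))=(x,0)$ on $\fl$ and $(0,x)$ on $\fn$. Put $\hat x=x-c(x)$. Computing $\iota\circ(xy-yx)$ from \eqref{eq:action} shows that flatness means
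\begin{equation}\label{eq:MC}
\partial_{[\hat x,\hat y]}=[\partial_x,\partial_y],\qquad c([\hat x,\hat y])=\partial_xc(y)-\partial_yc(x)\qquad(x,y\in\fn^-),
\end{equation}
where the bracket on $O\otimes\fg$ is $O$-bilinear.

A cochain has \emph{degree} $\gamma$ if its coefficients in $O$ and $\Der O$ have weight $-\gamma$. This grades $C^\bullet(O)$ by a finite subset of $\Delta\cap\NN\Pi$, and $C^1_0=0$. We write $\cH^i_\gamma(O)$ for the cohomology in degree $\gamma$. The \emph{gauge group} $\exp\bigl(\bigoplus_{\gamma\ne0}C^0_\gamma(O)\bigr)$ consists of the $L$-equivariant maps $\Spec O\to N$. Equivalently, it consists of the $P$-equivariant automorphisms of $\widetilde O$ that fix $O$.

We use the standard obstruction calculus \cite[Section 2]{GM}. If $\theta$ is flat in degrees below $\gamma$, then $\frac12[\theta,\theta]_\gamma$ is a cocycle. Its class $o_\gamma\in\cH^2_\gamma$ is gauge invariant, and it vanishes if and only if $\theta_\gamma$ can be chosen so that $\theta$ is flat in degree $\gamma$. Two such choices differ by a cocycle. Gauge transformations of degree $\gamma$ add the coboundaries to $\theta_\gamma$.

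Let $\alpha\in\Pi\setminus J$ and $x=e_{-\alpha}$. The components $\theta_\alpha$ and $\theta_{2\alpha}$ amount to the derivation $\partial=\partial_x$ and the coefficient $q$ of $e_\alpha$ in $c(x)$. (Such pairs also appear in Zagier's Rankin--Cohen algebras \cite{Za}.) For flat $\theta$, and homogeneous $f\in O$ with $n=\deg_\alpha f$, equation \eqref{eq:action} gives
\begin{equation}\label{eq:rec}
\iota(x^{k+1}f)=\partial\,\iota(x^kf)+k(n-k+1)\,q\,\iota(x^{k-1}f).
\end{equation}
We call $\theta$ \emph{integrable} if $\iota(x^{n+1}f)=0$ for all $\alpha\notin J$ and all homogeneous $f\in S$. By \eqref{eq:rec}, the condition at $\alpha$ depends only on $(\partial,q)$. It holds if $\partial=q=0$, and also if $\partial=0$ and $\alpha^\vee$ is even on $\Delta$.

\subsection{Laws and flat cochains}
Call a nonzero homogeneous $f\in S$ \emph{regular} if $\deg_\alpha f>0$ for all $\alpha\notin J$. Part (a) of the next proposition is the local structure theorem of \cite{BLV}, with the proof from \cite{Kn94}.

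\begin{prop}\label{prop:tomodel}
Let $m\in\tM_Y(A)$, let $R$ be the corresponding algebra, and let $f$ be regular.
\begin{enumerate}[(a)]
\item There is a flat integrable $\theta\in A\otimes C^1(S_f)$, with a $\fg$-equivariant isomorphism $R_f\simeq A\otimes\widetilde{S_f}$ that is the identity on $A\otimes S$. Both are natural in $A$. We call $\theta$ a \emph{model} of $m$. Its gauge class over $K$ is independent of $f$ and determines $m$.
\item If the degrees of $m$ lie in a submonoid $\Xi\subseteq\NN\Pi$, so do those of $\theta$. If $\gamma$ is indecomposable in $\Xi$, then $m_0+\epsilon m_\gamma$ is a law with model $\epsilon\theta_\gamma$.
\item Taking models gives an injective linear map $\TT_\gamma\to\cH^1_\gamma(K)$, which factors through $\cH^1_\gamma(S_f)$ for every regular $f$. If $m_0+\epsilon m_\gamma$ is a law over $A[\epsilon]$, then $m_\gamma\in A\otimes\TT_\gamma$.
\end{enumerate}
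\end{prop}

\begin{proof}
(a) Let $\lambda$ be the weight of $f$. The functions $\xi f/f$, for $\xi\in\fg$, define a $P$-equivariant map from $\Spec R_f$ to the space of linear forms on $\fg$ that restrict to $\lambda$ on $\fp$. Since $f$ is regular, $N$ acts simply transitively on that space. So $R_f=\CC[N]\otimes(R^N)_f$. Moreover $R^N=R^U=A\otimes S$, because all highest weights are orthogonal to $J$. The action of $\fg$ on $R_f$ now defines $\theta$.

Two choices of $f$ differ by a $P$-equivariant automorphism of $A\otimes\widetilde K$ fixing $A\otimes K$. Since $m_0$ has no zero divisors, $R$ embeds in $R_f$. It is the $\fg$-submodule generated by $A\otimes S$, so the gauge class determines $m$.

(b) Apply (a) to the law $\sum t^\gamma m_\gamma$ over the monoid algebra $A[\Xi]$. Give $t^\gamma$ the weight $\gamma$, and the isotypical component of type $\lambda$ the weight $\lambda$. The whole construction respects this grading, so the model is $\sum_{\gamma\in\Xi}t^\gamma\theta_\gamma$. Now specialize $A[\Xi]$ to $A$ and to $A[\epsilon]$.

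(c) The first assertion follows from (a) and (b). For the second, expand $m_\gamma$ in a basis of $A$. Each coordinate lies in $\TT_\gamma$. Its model is a coordinate of one element of $A\otimes C^1(S_f)$, so almost all coordinates vanish.
\end{proof}

\begin{prop}\label{prop:tolaw}
Let $\theta\in A\otimes C^1(K)$ be flat and integrable. Let $R$ be the smallest $\fg$-stable subalgebra of $A\otimes\widetilde K$ containing $A\otimes S$. Then $R$ is a rational $G$-module, and $R^U\subseteq A\otimes K$. If $R^U=A\otimes S$, then $R$ defines a law whose models are gauge equivalent to $\theta$.
\end{prop}

\begin{proof}
A nonzero $f\in S_\lambda$ is a highest weight vector, and $e_{-\alpha}f=0$ for $\alpha\in J$. For $\alpha\notin J$ and $n=\deg_\alpha f$, the vector $e_{-\alpha}^{n+1}f$ is killed by $\fn$. Hence it equals its image under $\iota$, which is $0$. So $f$ generates a copy of $V(\lambda)$, and $R$ is a rational $G$-module. Also $R^U\subseteq(A\otimes\widetilde K)^N=A\otimes K$.

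If $R^U=A\otimes S$, then $R=A\otimes V(S)$. The $P$-equivariant map $R\otimes_SK\to A\otimes\widetilde K$ is then an isomorphism, since it corresponds to a morphism of $N$-torsors.
\end{proof}

\section{The cohomology groups}\label{sec:coh}

The module $\cT$ is an extension of $O\otimes\fg/\fp^-$ by the trivial module $\Der O$. For $\gamma\in\Delta$ this gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to h^i(\CC)_\gamma\otimes(\Der O)_{-\gamma}\to\cH^i_\gamma(O)\to h^i(\fg/\fp^-)_\gamma\otimes O_{-\gamma}\to\cdots.
\end{equation}
Its connecting maps are induced by linear maps
\[\kappa^i_\gamma\colon h^i(\fg/\fp^-)_\gamma\to h^{i+1}(\CC)_\gamma\otimes\fa,\]
whose values involve only the coroots of $\supp\gamma$.

\subsection{The groups $\cH^0$ and $\cH^1$}
The space $h^0(\fg/\fp^-)$ is spanned by the $e_\alpha$ with $\alpha\in\Pi\setminus J$, and $\kappa^0_\alpha$ sends $e_\alpha$ to a nonzero multiple of $\alpha^\vee$. Put $H_\gamma=\ker\kappa^1_\gamma$. For $\gamma\ne0$ we obtain
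\begin{equation}\label{eq:H1}
\cH^0_\gamma(O)=0,\qquad
\cH^1_\gamma(O)=\begin{cases}(\Der O)_{-\alpha}/O_{-\alpha}\alpha^\vee&\text{if }\gamma=\alpha\in\Pi,\\ H_\gamma\otimes O_{-\gamma}&\text{if }\gamma\notin\Pi.\end{cases}
\end{equation}
The space $H_{2\alpha}$ is a line, corresponding to the coefficient $q$, and $H_{k\alpha}=0$ for $k>2$.

Since $\cH^0_\gamma=0$, a gauge transformation relating two cochains up to some degree is unique up to that degree. For the same reason, if both cochains have degrees in a submonoid $\Xi$, then so does the transformation. In that case they have the same class in every indecomposable degree of $\Xi$.

\begin{prop}\label{prop:H1}
\begin{enumerate}[(a)]
\item If $\gamma\in\Delta$ is not a multiple of a simple root, then $H_\gamma$ is a line for $\gamma\in\Phi$, and zero otherwise.
\item One can choose generators of the lines $H_\sigma$, $\sigma\in\Phi$, with the following property. For any $t_\sigma\in K_{-\sigma}$ there is a flat cochain with degrees in $\NN\Phi$, with values in $\CC[t_\sigma:\sigma\in\Phi]\otimes(\fa\oplus\fn)$, and with class $t_\sigma$ in each degree $\sigma\in\Phi$.
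\end{enumerate}
\end{prop}

\begin{proof}
The spaces $H_\gamma$ depend only on $\Delta$. So we may compute them for $S=\CC[\Gamma]$, where $\Gamma=\Delta\cap\Lambda^+$. Then $K=\CC[\Delta]$, $\Der K=K\otimes\fa$, and $\cH^1_\gamma(K)=H_\gamma$ for $\gamma\notin\Pi$.

If $\theta_\gamma$ is a cocycle of degree $\gamma$ as in (a), then $\epsilon\theta_\gamma$ is flat and integrable. In Proposition~\ref{prop:tolaw} the weights of $R^U$ are dominant, so $R^U=\CC[\epsilon]\otimes S$. Hence $\TT_\gamma\to H_\gamma$ is bijective, and Theorem~\ref{thm:acf} gives (a).

A model of a general point of $\tM_\Gamma$ has the form $\sum_{\gamma\in\NN\Phi}y^{-\gamma}\xi_\gamma$. Here the $y^{-\gamma}$ are monomials of $\CC[\Delta]$, the $\xi_\gamma$ take values in $\fa\oplus\fn$, and $\xi_\sigma$ generates $H_\sigma$. The only derivations that occur come from $\fa$. So \eqref{eq:MC} remains true when each $y^{-\sigma}$ is replaced by an element $t_\sigma$ of the same weight. This proves (b).
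\end{proof}

We fix these generators from now on.

\subsection{Auxiliary lemmas}
Note that a root in $\Pi\cap\Delta$ is neither in $J$ nor adjacent to $J$. We repeatedly use that a connected Dynkin diagram is a tree with no vertex of valence $4$, and with at most one multiple bond or branch vertex in total.

\begin{lemma}\label{lem:table}
Let $\sigma,\sigma'\in\Phi$ and $\beta\in\Pi\cap\Delta$.
\begin{enumerate}[(a)]
\item The set $\Pi(\sigma)$ determines $\sigma$. If $\sigma$ is solitary, the root in $\Pi(\sigma)$ has coefficient at least $2$. Otherwise one of the two roots in $\Pi(\sigma)$ has coefficient $1$.
\item Suppose that $\Pi(\sigma)=\{\alpha\}$ and that $\beta$ is adjacent to $\alpha$. Then either $\supp\sigma\cup\{\beta\}$ has type $\ty B_n$ $(n\ge2)$ or $\ty D_n$ $(n\ge4)$, with $\beta=\alpha_1$ and $\sigma=2\eps_2$; or it has type $\ty F_4$, with $\beta=\alpha_4$ and $\sigma=\alpha_1+2\alpha_2+3\alpha_3$.
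\item Suppose that $\Pi(\sigma)=\{\alpha\}$ and $\Pi(\sigma')=\{\alpha,\alpha'\}$. Then $\<\sigma',\alpha'^\vee\>>0$, and if $\beta$ is adjacent to $\alpha$, then $\beta=\alpha'$.
\item Suppose that $\beta\in\Pi(\sigma)$ and $\<\sigma,\beta^\vee\>\le0$. Then $(\supp\sigma,\beta)$ is $(\ty B_n,\alpha_n)$ or $(\ty C_n,\alpha_1)$, with $\<\sigma,\beta^\vee\>=0$; or it is $(\ty G_2,\alpha_1)$, with $\<\sigma,\beta^\vee\>=-1$.
\item If $\<\sigma,\beta^\vee\>>0$, then $\sigma=2\beta$, or $\sigma=\beta+\beta'$ with $\beta'\in\Pi$ and $\<\beta',\beta^\vee\>=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma\perp J$, its support is the union of $\Pi(\sigma)$ and the components of $J$ adjacent to $\Pi(\sigma)$. With this, (a), (d) and (e) are read off from the table. In (e), the case $\sigma=\beta+\alpha'$ with $\alpha'\perp\beta$ is excluded by the condition $\beta^\vee=\alpha'^\vee$ on $\Delta$.

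In (b), if $\sigma=2\alpha$, then $\<\beta,\alpha^\vee\>$ is even, which gives $\ty B_2$. A support of type $\ty C_n$, $\ty F_4$ or $\ty G_2$ cannot be extended at $\alpha$. The remaining rows give the stated diagrams.

In (c), $\supp\sigma$ is the component of $\alpha$ in $\supp\sigma'\setminus\{\alpha'\}$. The table and its conditions leave three possibilities:
\begin{itemize}
\item[-] $\sigma'$ has type $\ty B_2$ and $\sigma=2\alpha_2$;
\item[-] $\sigma'$ has type $\ty C_n$ and $\sigma=2\alpha_1$;
\item[-] $\sigma'$ has type $\ty B_4$ and $\sigma=\alpha_2+2\alpha_3+3\alpha_4$.
\end{itemize}
In each case $\<\sigma',\alpha'^\vee\>=1$. In the first two, a further neighbor $\beta$ of $\alpha$ would create a second double bond, by (b). In the third, the diagram cannot be extended at $\alpha_4$.
\end{proof}

\begin{lemma}\label{lem:serre}
Let $\Theta\subseteq(\Pi\cap\Delta)\cup\Phi$ be obtuse. Let $s=\sum n_\sigma\sigma\in\NN\Theta$ be a Serre weight, with $n_\sigma>0$ for some $\sigma\in\Theta\cap\Pi$. Then either $s=\beta+\beta'$ with $\beta,\beta'\in\Theta\cap\Pi$ orthogonal, or $\<s,\beta^\vee\>\ge3$ for some $\beta\in\Theta\cap\Pi$. In both cases $\sum_{\beta\in\Theta\cap\Pi}n_\beta\ge2$.
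\end{lemma}

\begin{proof}
Write $s=(1-a)\alpha+\alpha'$ with $a=\<\alpha',\alpha^\vee\>$. The case $a=0$ is clear, so let $a<0$. If $\alpha\in\Theta$, then $2n_\alpha\ge\<s,\alpha^\vee\>=2-a\ge3$. Otherwise $\alpha'\in\Theta$ and $(1-a)\alpha\in\NN\Theta$. So $2\alpha\in\Theta$ and $a$ is odd. This is impossible, because $\alpha^\vee$ is then even on $\Delta$, which contains $\alpha'$.
\end{proof}

\begin{lemma}\label{lem:h2}
Let $\gamma\perp J$ with $h^2(\fg/\fp^-)_\gamma\ne0$, and let $\alpha\in\Pi$ with $k=\<\gamma,\alpha^\vee\>>0$. Let $\fq^-\supset\fp^-$ be the parabolic subalgebra of $J\cup\{\alpha\}$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $\gamma=s+\delta$, with $s$ a Serre weight and $\delta$ a positive root supported in $J\cup\{\alpha\}$;
\item $\gamma$ is congruent to a simple root modulo $\ZZ(J\cup\{\alpha\})$;
\item $\alpha\perp J$, and $h^1(\fg/\fq^-)_{\gamma'}\ne0$ for $\gamma'=\gamma-(k-1)\alpha$. In particular, $\gamma'$ is the sum of a simple root and a positive root.
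\end{enumerate}
In all cases:
\begin{itemize}
\item[$(*)$] $\Pi(\gamma)\setminus\{\alpha\}$ has at most two elements, with coefficients at most $4$ in $\gamma$. If it has two, one of them has coefficient $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the exact sequence $0\to\fq^-/\fp^-\to\fg/\fp^-\to\fg/\fq^-\to0$. If $h^2(\fq^-/\fp^-)_\gamma\ne0$, we get (i). Otherwise $h^2(\fg/\fq^-)_\gamma\neq0$, and \eqref{eq:kostant} applies to $\fq^-$ with $\ell(w)\in\{1,2\}$. If $\ell(w)=2$ we get (ii), because the weights of $h^0(\fg/\fq^-)$ are simple roots. If $\ell(w)=1$, then $w=s_\alpha$ and $k\ge2$. The antidominance of $\gamma'$ then forces $\alpha\perp J$, and we get (iii).

Assertion $(*)$ is clear in cases (i) and (ii). In case (iii), the same sequence shows that $\gamma'-\alpha$ is a Serre weight or $h^1(\fg/\fp^-)_{\gamma'}\ne0$. In the latter case, apply Proposition~\ref{prop:H1}(a) to the lattice $J^\perp$ of all weights orthogonal to $J$. It shows that $\gamma'$ is a Serre weight, twice a simple root, or an element of $\Phi(J^\perp)$. Each possibility gives $(*)$.
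\end{proof}

\subsection{The group $\cH^2$}

\begin{prop}\label{prop:H2}
Let $\Theta\subseteq(\Pi\cap\Delta)\cup\Phi$ be obtuse, with $\Theta\cap\Pi\neq\emptyset$. Let $\gamma=\sum_{\sigma\in\Theta}n_\sigma\sigma$ with all $n_\sigma$ positive integers. Suppose that $\<\gamma,\beta^\vee\>\le0$ for all $\beta\in\Theta\cap\Pi$, and that $\cH^2_\gamma(K)\ne0$. Then $\Theta\cap\Pi$ is a single root $\beta$, we have $n_\beta=1$, and exactly one element of $\Theta\setminus\{\beta\}$ is not orthogonal to $\beta$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:serre}, $\gamma$ is not a Serre weight. So $h^2(\fg/\fp^-)_\gamma\ne0$ by \eqref{eq:les}. Choose $\alpha_0\in\Pi$ with $\<\gamma,\alpha_0^\vee\>>0$; then $\alpha_0\in\Pi(\gamma)\setminus\Theta$. Below, (i)--(iii) and $(*)$ refer to Lemma~\ref{lem:h2} for $\alpha_0$, and (a)--(d) refer to Lemma~\ref{lem:table}.

\emph{Step 1: $\Theta$ contains only one simple root.} Suppose it contains two, $\beta$ and $\beta'$. By $(*)$, $\Pi(\gamma)=\{\alpha_0,\beta,\beta'\}$, and we may assume that $\beta'$ has coefficient $1$ in $\gamma$. Then $n_{\beta'}=1$, and $\beta'$ lies in the support of no other element of $\Theta$. Each $\sigma\in\Theta\cap\Phi$ pairs positively with some root of $\Pi(\sigma)$, which must be $\alpha_0$. So $\Pi(\sigma)$ is $\{\alpha_0\}$ or $\{\alpha_0,\beta\}$. By (a) and (c), there is exactly one such $\sigma$.

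If $\beta\in\Pi(\sigma)$, we apply (d). In types $\ty B_n$ and $\ty C_n$ there is no multiple bond between $\beta$ and $\beta'$, so $\<\gamma,\beta^\vee\>\ge2n_\beta-1>0$. In type $\ty G_2$ we have $\<\gamma,\beta'^\vee\>=2$. Both contradict the hypothesis.

Hence $\sigma$ is solitary. Every component of $\supp\gamma$ contains a root pairing positively with $\gamma$, so $\supp\gamma$ is connected. By (b) it has type $\ty B_n$ or $\ty D_n$, with $\{\beta,\beta'\}=\{\alpha_1,\alpha_2\}$, $\alpha_0=\alpha_3$ and $\sigma=2\eps_3$. Write $\gamma=a\alpha_1+b\alpha_2+r\sigma$. The hypothesis says that $2a\le b$ and $2b\le a+2r$. With $(*)$, this gives $a=1$ and $r\ge b\ge2$.

Case (i) would force $\delta=r\sigma$, which is not a root. Case (ii) is also impossible. In case (iii) the type is $\ty B_3$, and $\gamma'=\alpha_1+b\alpha_2+(2b-2r+1)\alpha_3$. This is the sum of a simple root and a positive root only if $r=b=2$.

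So let $\xi\colon\fu^-\to\fg/\fq^-$ be a cocycle of weight $\alpha_1+2\alpha_2+\alpha_3$. It vanishes on all simple root vectors except $x=e_{-\alpha_2}$, and $\xi(x)\in\CC e_{\eps_1}$. For $y=e_{-\alpha_3}$, the relation $[x,[x,y]]=0$ gives $(yx-2xy)\xi(x)=0$. But $xe_{\eps_1}=0$, while $xye_{\eps_1}$ is a nonzero multiple of $e_{\alpha_1}\notin\fq^-$. Hence $\xi=0$, which contradicts (iii).

\emph{Step 2: if $\Theta\cap\Pi=\{\beta\}$, exactly one $\sigma\in\Theta\cap\Phi$ is not orthogonal to $\beta$.} There is at least one, since $\<\gamma,\beta^\vee\>\le0$. Suppose there are two, $\sigma$ and $\sigma'$.

If $\beta\in\Pi(\sigma)$, then $\sigma=\beta+\alpha$ has type $\ty G_2$, by (d). So $\sigma'$ is $2\alpha$, or $\alpha+\alpha'$ with $\alpha'$ in another component. Both are excluded by the conditions in the table, because $\<\beta,\alpha^\vee\>=-1$. The same argument applies if $\beta\in\Pi(\sigma')$.

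Thus $\Pi(\sigma)$ and $\Pi(\sigma')$ are distinct subsets of $\Pi(\gamma)\setminus\{\beta\}$, which has at most two elements, and each contains a neighbor of $\beta$. By (c), both $\sigma$ and $\sigma'$ are solitary. Their supports are disjoint, since the diagram has no cycle. By (b), each of them contributes a multiple bond or a branch vertex to the component of $\beta$. This is impossible.

\emph{Step 3: $n_\beta=1$.} Suppose that $b=n_\beta\ge2$. Let $\sigma$ be as in Step 2, and put $r=n_\sigma$ and $l=-\<\sigma,\beta^\vee\>$. Then $2b\le rl$.

If $\beta\in\Pi(\sigma)$, then $l=1$, so $\beta$ has coefficient at least $6$ in $\gamma$. This contradicts $(*)$. Suppose next that $\beta\notin\Pi(\sigma)$ and that $\sigma$ is not solitary. The neighbors of $\beta$ in $\supp\sigma$ have coefficient $1$ in $\sigma$, because $\ty C_n$ cannot be extended at $\alpha_2$. So $l\le3$ and $r\ge2$. Then three roots of $\Pi(\gamma)$ have coefficient at least $2$, again contradicting $(*)$.

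So $\Pi(\sigma)=\{\alpha\}$, and (b) applies. Again $r\ge2$, so $\alpha$ has coefficient at least $4$ in $\gamma$. Suppose that $\Pi(\gamma)$ contains a third root $\alpha'$. By $(*)$ it has coefficient $1$. So it belongs to $\Pi(\sigma')$ for some $\sigma'\in\Theta\cap\Phi$ that is not solitary. By (c), $\Pi(\sigma')\ne\{\alpha,\alpha'\}$. Hence $\Pi(\sigma')=\{\beta,\alpha'\}$, and by (d) $\supp\sigma'$ contains a multiple bond. That bond lies outside $\supp\sigma\cup\{\beta\}$, which is incompatible with (b). Therefore $\gamma=r\sigma+b\beta$ and $\alpha_0=\alpha$.

In case (i) we would have $s=b\beta+\alpha$. Then $\alpha$ would have coefficient at least $3$ in the root $\delta$, which is impossible in types $\ty A_1$, $\ty B_n$ and $\ty D_n$. Case (ii) fails because $b\ge2$. In case (iii) the type is $\ty B_2$, $\sigma=2\alpha$, $r\ge b$, and $\gamma'=b\beta+(2b-2r+1)\alpha$. This forces $r=b=2$.

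It remains to treat $\gamma=4\alpha+2\beta$. By \eqref{eq:les}, it suffices to show that every $2$-cocycle $\omega$ of weight $\gamma$ with values in $\fa\oplus\fn$ is a coboundary. Put $x=e_{-\alpha}$, $y=e_{-\alpha-\beta}$ and $z=[x,y]$. The only values of $\omega$ that can be nonzero are
\[\omega(x,y)=a_1e_{2\alpha+\beta},\qquad\omega(x,z)=a_2e_{\alpha+\beta},\qquad\omega(y,z)=a_3e_\alpha.\]
Using the coboundary of $z\mapsto e_{2\alpha+\beta}$, we arrange that $a_1=0$. The cocycle condition at $(x,y,z)$ then reads $a_2(\alpha+\beta)^\vee=a_3\alpha^\vee$ in $\fa$. Since $2\alpha,\beta\in\Delta$, this gives $\omega=0$. So $\cH^2_\gamma(K)=0$, a contradiction.
\end{proof}

\section{Factorial varieties and subgroups of semisimple rank one}\label{sec:rankone}

From now on $X$ is factorial and $S=\CC[X]^U$. The prime factors of a $U$-invariant function are $U$-invariant. So $S$ is factorial, and its primes are prime in $\CC[X]$. Let $V_\alpha\simeq\Spec S^\alpha$ be the zero set in $Y$ of the elements of positive $\alpha$-degree.

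\begin{lemma}\label{lem:rankone}
We have $\Pi\setminus J=\Pi_1\cup\Pi_2$. Moreover:
\begin{enumerate}[(a)]
\item If $\alpha\in\Pi_1$, then $S=S^\alpha[g_\alpha]$ for a homogeneous prime $g_\alpha$ of $\alpha$-degree $1$ or $2$.
\item If $\beta\in\Pi_2$, there are a finite group $F\subset\SL(2)$, a smooth affine variety $Q$ and an \'etale map $Q\to\Spec S^\beta$ such that
\[Y\times_{\Spec S^\beta}Q\simeq(\CC^2/F)\times Q.\]
Here $\deg_\beta$ becomes the degree on $\CC^2$, and $\pi_\beta$ becomes the Jacobian determinant. In particular, $\beta\in\Delta$ and $0\ne\varphi_\beta\in S^\beta$.
\item If $\beta\in\Pi_2$ and $\alpha\in\Pi\setminus(J\cup\{\beta\})$, then $S^\beta\not\subseteq S^\alpha$. In particular, $g\in S^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\notin J$. Let $Z$ be the categorical quotient of $X$ by the unipotent radical of the minimal parabolic subgroup of $\alpha$. It is an affine variety \cite{Gr}, it is factorial, and $\SL(2)$ acts on it. The algebra of highest weight vectors of $\CC[Z]$ is $S$, and its algebra of invariants is $S^\alpha$. By factoriality, $\CC(Z)^{\SL(2)}=\Frac S^\alpha$. Since $\dim Z=\dim S+1$, a general orbit has dimension $\dim S-\dim S^\alpha+1$. This number is $2$ or $3$.

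(a) Let $g_\alpha$ and $g'$ be homogeneous primes of positive $\alpha$-degree. Some quotient $g_\alpha^a/g'^b$ has $\alpha$-degree $0$, and is therefore algebraic over $\Frac S^\alpha$. Clearing denominators shows that $g_\alpha$ divides $g'$. Hence $S=S^\alpha[g_\alpha]$.

Put $x=e_{-\alpha}$. For homogeneous $f\in S$ of $\alpha$-degree $n$, the Hessian
\[\mathrm{He}(f)=nf\,x^2f-(n-1)(xf)^2\]
lies in $S$ and has $\alpha$-degree $2n-4$. Suppose that $f=g_\alpha$ and $n\ge3$. Then $f$ divides $\mathrm{He}(f)$, hence also $xf$. So $xf/f\in\CC[X]$ is a nonzero vector of $\alpha^\vee$-weight $-2$ that is killed by $e_\alpha^2$. This is impossible in a rational $\SL(2)$-module.

(b) General stabilizers in $Z$ are now finite. By Popov's criterion \cite{Po}, a semisimple group acting on a factorial affine variety with reductive general stabilizer has closed general orbits. By Luna's slice theorem \cite{Lu}, $Z$ therefore becomes $(\SL(2)/F)\times Q$ after an \'etale base change. Taking highest weight vectors gives the description of $Y$ and $\pi_\beta$. The Jacobian bivector vanishes nowhere on $\CC^2$, so $\deg_\beta\varphi_\beta=0$.

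(c) Take a nonzero $f\in S_\lambda$ with $\deg_\alpha f>0$, and put $n=\deg_\beta f$. The $n$-th transvectant is a nondegenerate pairing on the $F$-invariant binary forms of degree $n$. By (b), there is thus some $h\in S_\mu$ of $\beta$-degree $n$ whose $n$-th transvectant with $f$ is nonzero. This transvectant lies in $S^\beta$ and has weight $\lambda+\mu-n\beta$, so its $\alpha$-degree is positive. If $\alpha\in\Pi_1$, it is divisible by $g_\alpha$, so $g_\alpha\in S^\beta$.
\end{proof}

Let $\cP$ be the set of homogeneous primes of $S$ that do not divide $g$. For $p\in\cP$, let $O_p$ be the localization of $S$ at the homogeneous elements prime to $p$. Then $\bigcap_pO_p=S[1/g]$. For each $p\in\cP$ there is a regular element prime to $p$, because $V_\beta$ has codimension $2$ for $\beta\in\Pi_2$.

\begin{lemma}\label{lem:inj}
For $p\in\cP$, the map $\cH^2_\gamma(O_p)\to\cH^2_\gamma(K)$ is injective.
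\end{lemma}

\begin{proof}
By \eqref{eq:les} we may assume that $\gamma$ is a Serre weight, with support $\{\alpha,\alpha'\}$. The image of $\kappa^1_\gamma$ is then a subspace $\fc$ of the span of $\alpha^\vee$ and $\alpha'^\vee$ in $\fa$. We must show that $\Der O_p\cap K\fc=O_p\fc$. Evaluating on homogeneous units of $O_p$ proves this, provided that no nonzero $\nu\in\fc$ vanishes on all their weights.

Suppose that $\nu$ does. Some unit is regular, so $\alpha^\vee$ and $\alpha'^\vee$ are independent in $\fa$, and we may take $\nu=a\alpha^\vee-b\alpha'^\vee$ with $a,b>0$. The value of $\nu$ on the weight of a homogeneous $h\in S$ is a fixed multiple of the order of $h$ at $p$. So it has constant sign, which we may take to be nonnegative. Then $S^\alpha\subseteq S^{\alpha'}$. By Lemma~\ref{lem:rankone}, $\alpha\in\Pi_1$ and $S=S^\alpha[g_\alpha]$. This makes $\alpha'^\vee$ proportional to $\alpha^\vee$ on $\Delta$, a contradiction.
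\end{proof}

\begin{lemma}\label{lem:cech}
Let $\beta,\beta'\in\Pi_2$, possibly equal, and put $\Omega=Y\setminus(V_\beta\cup V_{\beta'})$. Let $\xi\in H^1(\Omega,\mathcal O)$ be homogeneous.
\begin{enumerate}[(a)]
\item If $\deg_\beta\xi\ge-1$, then $\xi$ is killed by a nonzero element of $S^\beta$.
\item If $\deg_\beta\xi<0$, and $\xi$ is killed by a nonzero element of $S^\beta$ and by one of $S^{\beta'}$, then $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\beta'\ne\beta$, Lemma~\ref{lem:rankone}(c) shows that a nonzero element of $S^\beta$ vanishes on $V_{\beta'}$. So, after shrinking $Q$, the flat base change to $Q$ turns $\Omega$ into $(\CC^2\setminus0)/F\times Q$. The claim follows, since $H^1(\CC^2\setminus0,\mathcal O)$ lives in degrees at most $-2$.

(b) Suppose that $\xi\ne0$. Multiplying $\xi$ by a homogeneous element of $S^\beta$, we may assume that it is nonzero and killed by a homogeneous prime $p\in S^\beta$. Let $D=\Spec S/(p)$. As $H^0(\Omega,\mathcal O)=S$, we have an exact sequence
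\[0\to S/(p)\to H^0(\Omega\cap D,\mathcal O_D)\to H^1(\Omega,\mathcal O)\xrightarrow{\ p\ }H^1(\Omega,\mathcal O).\]
So $\xi$ comes from a homogeneous function $\eta$ on $\Omega\cap D$ of negative $\beta$-degree, and $\eta$ is regular on $D$ outside the support of $\xi$.

That support lies in $V_\beta\cup V_{\beta'}$, and by hypothesis it contains neither of these irreducible sets. Hence it has codimension at least $3$ in $Y$, and at least $2$ in the variety $D$. So $\eta$ is integral over the domain $S/(p)$, whose $\beta$-degrees are nonnegative. This forces $\eta=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:proof}

Fix a model $\theta^X$ of $X$. For $\beta\in\Pi_2$, let $(\partial^X_\beta,q^X_\beta)$ be its components of degrees $\beta$ and $2\beta$. Applying $\iota$ to \eqref{eq:pi} gives $\pi_\beta=\beta^\vee\wedge\partial_\beta^X$. By \eqref{eq:H1}, the class of a derivation $\partial$ in $\cH^1_\alpha(K)$ is determined by the bivector $\alpha^\vee\wedge\partial$. We will use repeatedly that
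\begin{equation}\label{eq:nonneg}
S[1/g]\text{ has only nonnegative $\beta$-degrees for }\beta\in\Pi_2,
\end{equation}
which follows from Lemma~\ref{lem:rankone}(c).

\subsection{The tangent space}
By \eqref{eq:nonneg}, $\<\sigma,\beta^\vee\>\le0$ for $\sigma\in\Psi\cap\Phi$ and $\beta\in\Pi_2$. So $\Psi$ is obtuse, and hence linearly independent. Consider a nonzero element of $\TT_\gamma$, and its class in $\cH^1_\gamma(K)$ as in Proposition~\ref{prop:tomodel}(c).

Suppose that $\gamma=\alpha\in\Pi$, and let $\partial$ be the derivation in a model. It kills $S^\alpha$, by integrability. If $\alpha\in\Pi_1$, this gives $\partial\in K\alpha^\vee$, and the class would be zero. So $\alpha\in\Pi_2$. Both $\alpha^\vee\wedge\partial$ and $\pi_\alpha$ are tangent to the two-dimensional fibers of $Y\to\Spec S^\alpha$. Hence $\alpha^\vee\wedge\partial=\psi\pi_\alpha$ with $\psi\in K_0$. The transvectants \eqref{eq:pi} of the deformed algebra are $U$-invariant, so $\psi\pi_\alpha(S,S)\subseteq S$. Therefore $\psi\varphi_\alpha\in E_\alpha$. This defines the injection $\TT_\alpha\to E_\alpha$.

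Suppose that $\gamma\notin\Pi$. The class is defined over every $O_p$, so it lies in $H_\gamma\otimes S[1/g]_{-\gamma}$. If $\gamma$ is not a multiple of a simple root, then $\gamma\in\Phi$ by Proposition~\ref{prop:H1}. Otherwise $\gamma=2\alpha$, and $\alpha\in\Pi_1$ by \eqref{eq:nonneg}. If $\deg_\alpha g_\alpha=1$, then \eqref{eq:rec} and $e_{-\alpha}^2g_\alpha=0$ would give $q=0$. So $\deg_\alpha g_\alpha=2$, and again $\gamma\in\Phi$. In both cases we obtain an injection $\TT_\gamma\to E_\gamma$. This proves Theorem~\ref{thm:exist}(a).

\subsection{The inductive construction}
Fix $(v_\sigma)\in E$. For $\beta\in\Pi_2$ put $\psi_\beta=v_\beta/\varphi_\beta$, which lies in $K_0\cap\Frac S^\beta$.

\begin{prop}\label{prop:construct}
There is a flat $\theta\in C^1(K)$, with degrees in $\NN\Psi$, such that
\begin{enumerate}
\item for $\beta\in\Pi_2$, its components of degrees $\beta$ and $2\beta$ are $(\psi_\beta\partial^X_\beta,\ \psi_\beta^2q^X_\beta)$;
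\item for $\sigma\in\Psi\cap\Phi$, the class of $\theta_\sigma$ is $v_\sigma$;
\item for each $p\in\cP$, $\theta$ is gauge equivalent to some $\theta^p\in C^1(O_p)$.
\end{enumerate}
\end{prop}

We construct $\theta$, the $\theta^p$ and the gauge transformations between them by induction on the height of $\gamma\in\NN\Psi$. All of them will have degrees in $\NN\Psi$. The process ends, because only finitely many degrees occur in $C^\bullet(K)$.

Let $\gamma\in\Psi$. It is indecomposable in $\NN\Psi$, so we only need cocycles in the prescribed class over $K$ and over each $O_p$. For $\gamma\in\Phi$ they exist by \eqref{eq:H1}. For $\gamma=\beta\in\Pi_2$ and homogeneous $f\neq0$ of $\beta$-degree $n>0$, the class is represented by
\begin{equation}\label{eq:partialf}
\psi_\beta\,\pi_\beta(f,\cdot)/(nf)\in\Der S_f.
\end{equation}
This is the unique representative that kills $f$. For $O_p$ we take $f$ prime to $p$.

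Now let $\gamma=\sum n_\sigma\sigma\in\NN\Psi\setminus\Psi$, and suppose that the construction is done in smaller heights.

\subsection{Vanishing of the obstruction}\label{subsec:obstr}
We show that $o_\gamma=0$ in $\cH^2_\gamma(K)$. By gauge invariance, this class comes from $\cH^2_\gamma(O_p)$ for every $p\in\cP$.

\begin{lemma}\label{lem:extra}
If $\tau\in\NN\Psi\setminus\Psi$ and $\cH^1_\tau(K)\ne0$, then $\tau=2\beta$ or $\tau=\beta+\beta'$, where $\beta,\beta'\in\Pi_2$ and $\<\beta',\beta^\vee\>=-1$.
\end{lemma}

\begin{proof}
This is clear if $\tau$ is a multiple of a simple root. Otherwise $\tau\in\Phi$. Some $\sigma\in\Psi$ that occurs in $\tau$ has positive scalar product with $\tau$. Since $\Phi$ is obtuse, $\sigma\in\Pi_2$. Now apply Lemma~\ref{lem:table}(e).
\end{proof}

Let $\Theta=\{\sigma\in\Psi:n_\sigma>0\}$. By Proposition~\ref{prop:H2}, we need only consider the following four cases.

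\emph{Case 1: $\Theta\subseteq\Phi$.} Let $\theta'$ be the flat cochain of Proposition~\ref{prop:H1}(b), with $t_\sigma=v_\sigma$ for $\sigma\in\Theta$ and $t_\sigma=0$ otherwise. The class $o_\gamma$ depends only on the degrees $\tau\neq\gamma$ with $\tau,\gamma-\tau\in\NN\Psi$. By Lemma~\ref{lem:extra} and induction, $\theta$ and $\theta'$ are gauge equivalent in these degrees. So $o_\gamma=0$.

\emph{Case 2: $\Theta\cap\Pi=\{\beta\}$, $n_\beta=1$, and only one $\sigma_0\in\Theta\cap\Phi$ is not orthogonal to $\beta$.} By adding a multiple of $\beta^\vee$, choose a representative $\partial$ of the class of $\theta_\beta$ that kills $v_{\sigma_0}$. The other $v_\sigma$ with $\sigma\in\Theta\cap\Phi$ lie in $S^\beta[1/g]$, so $\partial$ kills them too. Thus $\partial$ kills $O'=\CC[v_\sigma:\sigma\in\Theta\cap\Phi]$.

Let $\theta'$ be as in Case 1 for $\Theta\cap\Phi$. We extend it to the degrees $\tau\in\beta+\NN(\Theta\cap\Phi)$ by cochains with values in $O'\partial$, starting with $\partial$ in degree $\beta$. Since $\partial O'=0$ and $[\fa,\partial]\subseteq\CC\partial$, equations \eqref{eq:MC} show that each obstruction cocycle takes values in the trivial $\fn^-$-module $O'\partial$. By Lemma~\ref{lem:serre}, $h^2(\CC)_\tau=0$. So this cocycle is the coboundary of a cochain with values in $O'\partial$. Hence the extension exists in all these degrees, including $\gamma$. Comparing it with $\theta$ as in Case 1 gives $o_\gamma=0$.

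\emph{Case 3: $\gamma=\beta+\beta'$ with $\beta,\beta'\in\Pi_2$ orthogonal.} Let $\partial,\partial'$ represent the classes of $\theta_\beta,\theta_{\beta'}$; we may assume both classes are nonzero. By \eqref{eq:MC}, $o_\gamma=0$ if and only if $[\partial,\partial']\in K\beta^\vee+K\beta'^\vee$.

By Lemma~\ref{lem:rankone}(c), there are homogeneous elements $f\in S^{\beta'}\setminus S^\beta$ and $f'\in S^\beta\setminus S^{\beta'}$. Normalize $\partial$ and $\partial^X_\beta$ to kill $f$, and $\partial'$ and $\partial^X_{\beta'}$ to kill $f'$. The bivector $\psi_\beta\pi_\beta$ preserves $S$ and has $\beta'$-degree $0$. So, by \eqref{eq:partialf}, $\partial$ preserves $\Frac S^{\beta'}$, which $\partial'$ kills. Hence $[\partial,\partial']$ kills $S^{\beta'}$, and by symmetry it kills $S^\beta$.

The derivations of $\CC(Y)$ that kill $S^\beta$ and $f$ are the multiples of $\partial$, and similarly for $\partial'$. So either $[\partial,\partial']=0$, or $\partial$ and $\partial'$ are proportional. In the latter case both kill $\psi_\beta$ and $\psi_{\beta'}$, so that
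\[[\partial,\partial']=\psi_\beta\psi_{\beta'}[\partial^X_\beta,\partial^X_{\beta'}].\]
This lies in $K\beta^\vee+K\beta'^\vee$, because $\theta^X$ is flat.

\emph{Case 4: $\<\gamma,\beta^\vee\>>0$ for some $\beta\in\Theta\cap\Pi$, and we are not in Case 3.} The image of $o_\gamma$ in $h^2(\fg/\fp^-)_\gamma\otimes K_{-\gamma}$ has coefficients in $\bigcap_pO_p=S[1/g]$. So it vanishes, by \eqref{eq:nonneg}. By \eqref{eq:les}, we are done unless $\gamma$ is a Serre weight. In that case Lemma~\ref{lem:serre} allows us to assume that $\<\gamma,\beta^\vee\>\ge3$.

The class $o_\gamma$ is then given by a derivation $\xi$ of weight $-\gamma$, modulo $K\fc$, with $\fc$ as in the proof of Lemma~\ref{lem:inj}. By \eqref{eq:les} for $O_p$, it has a representative in $\Der O_p$ for each $p\in\cP$. Let $\nu_1,\dots,\nu_r$ be a basis of $\fc$. For large $k$, the polyvector field
\[g^k\,\xi\wedge\nu_1\wedge\dots\wedge\nu_r\]
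is regular in codimension one, and hence on the smooth locus of $Y$. Pull it back along the \'etale map $(\CC^2\setminus0)\times Q\to Y$. It extends to $\CC^2\times Q$, and it has degree at most $-3$ along $\CC^2$. But a nonzero homogeneous polyvector field on $\CC^2\times Q$ has degree at least $-2$. So $\xi\in K\fc$ and $o_\gamma=0$.

By Lemma~\ref{lem:inj}, the obstructions for the $\theta^p$ vanish as well. We choose $\theta_\gamma$ and all $\theta^p_\gamma$ so that flatness holds in degree $\gamma$. If $\gamma=2\beta$, flatness imposes no condition, and we take the $\theta_\gamma$ prescribed in (1).

\subsection{Matching the local solutions}
Apply to $\theta^p$ the gauge transformation constructed so far. In degree $\gamma$, the result differs from $\theta$ by a cocycle, whose class we call $z_p\in\cH^1_\gamma(K)$. If $z_p$ comes from $\cH^1_\gamma(O_p)$ for every $p$, we can correct $\theta^p_\gamma$ and the gauge transformation, and the induction step is complete.

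By Lemma~\ref{lem:extra}, we may assume that $\gamma=\beta+\beta'$ with $\beta,\beta'\in\Pi_2$, where $\beta'=\beta$ or $\<\beta',\beta^\vee\>=-1$. We may also assume that $H_\gamma\neq0$, so that $\cH^1_\gamma(O)=O_{-\gamma}$. Only the degrees $\beta,\beta',\gamma$ matter here. Moreover $\cH^2_\gamma(O)=0$ for every $O$, since $\gamma$ has height $2$ and is not a Serre weight.

The set $\Omega$ of Lemma~\ref{lem:cech} is covered by the sets $\Spec S_f$, with $f$ homogeneous of positive $\beta$- and $\beta'$-degree. Over $S_f$, take the representatives \eqref{eq:partialf} and extend them flatly to degree $\gamma$. Comparing with $\theta$, by means of the unique gauge transformation in degrees $\beta$ and $\beta'$, gives a class $z_f\in K_{-\gamma}$.

Two representatives of degree $\beta$ differ by $u\beta^\vee$, and $u$ is found by evaluating on $f$. So the comparison of two such local solutions is defined over $S_{ff'}$, and $z_f-z_{f'}\in S_{ff'}$. Likewise $z_p-z_f\in O_p$ when $f$ is prime to $p$. It therefore suffices to arrange that $z_f\in S_f$ for all $f$. The differences $z_f-z_{f'}$ define a class $\xi\in H^1(\Omega,\mathcal O)$ of weight $-\gamma$. If $\xi=0$, there is $z\in K_{-\gamma}$ with $z_f-z\in S_f$ for all $f$.

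Suppose that $\beta'\ne\beta$. Then $\deg_\beta\xi=-1$ and $\deg_{\beta'}\xi\ge-1$. So $\xi=0$ by Lemma~\ref{lem:cech}, and we add to $\theta_\gamma$ a cocycle of class $z$.

Suppose that $\beta'=\beta$, and put $n=\deg_\beta f$. Normalize $\partial^X_\beta$ to kill $f$, by a gauge transformation $\exp(ue_\beta)$. By \eqref{eq:rec}, $q^X_\beta$ then becomes $\mathrm{He}(f)/(nf)^2\in S_f$. Since $\partial_\beta^X$ and $\fa$ kill $\psi_\beta$, the transformation $\exp(\psi_\beta ue_\beta)$ normalizes $\theta$. It turns the component of degree $2\beta$ into $\psi_\beta^2\,\mathrm{He}(f)/(nf)^2$. Hence $z_f\in S_f[1/\varphi_\beta]$ for all $f$.

So $\xi$ is killed by a power of $\varphi_\beta\in S^\beta$, and Lemma~\ref{lem:cech}(b) gives $\xi=0$. The element $z$ lies in $\bigcap_fS_f[1/\varphi_\beta]=S[1/\varphi_\beta]$ and has $\beta$-degree $-4$. Thus $z=0$, and the prescribed $\theta_{2\beta}$ needs no correction. This completes the proof of Proposition~\ref{prop:construct}. \qed

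\subsection{End of the proof}
The cochain $\theta$ of Proposition~\ref{prop:construct} is integrable. Indeed, for $\beta\in\Pi_2$, equation \eqref{eq:rec} shows that $\iota(e_{-\beta}^kf)$ is $\psi_\beta^k$ times its value for $\theta^X$. For $\alpha\in\Pi_1$ we have $\theta_\alpha=0$, and $\theta_{2\alpha}=0$ unless $\alpha^\vee$ is even on $\Delta$.

Let $R\subseteq\widetilde K$ be the algebra of Proposition~\ref{prop:tolaw}. For $p\in\cP$, a gauge transformation maps $R$ into $\widetilde{O_p}$ and fixes $K$. So $R^U\subseteq\bigcap_pO_p=S[1/g]$. For $\alpha\in\Pi_1$, the order at $g_\alpha$ of a homogeneous $h\in K$ is $\deg_\alpha h/\deg_\alpha g_\alpha$. This is nonnegative for $h\in R^U$, since highest weights are dominant. Hence $R^U=S$, and $R$ defines a law $m\in\tM_Y(\CC)$.

By \eqref{eq:degrees}, which uses only part (a), the degrees of $m$ lie in $\NN\Psi$. By Proposition~\ref{prop:tomodel}(b), so do those of its models, and $m_\sigma\in\TT_\sigma$ for $\sigma\in\Psi$. The models are gauge equivalent to $\theta$. By the remark after \eqref{eq:H1}, they have the same class as $\theta$ in each degree $\sigma\in\Psi$. So $m_\sigma$ maps to $v_\sigma$, which proves Theorem~\ref{thm:exist}(b). \qed

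\end{document}
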